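# Asymptotically sharp flip distances for infinite type surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fossas and Parlier proved that two triangulations are related by simultaneous flips when each arc of either one crosses the other at most $K$ times. Their bound on the number of flips is exponential in $K$. We show that $K/2+o(K)$ flips suffice, which is asymptotically optimal on every infinite type surface. We also show that $O(K)$ flips suffice when the hypothesis is made on only one of the two triangulations.

## 1. Introduction

Let $\Sigma$ be a connected orientable surface built by gluing countably many triangles and deleting the resulting vertex set $P$. The flip graph $\mathcal F(\Sigma)$ has a vertex for each triangulation of $\Sigma$. An edge, called a *flip*, exchanges the diagonals of any collection of quadrilaterals with disjoint interiors. Write $d$ for the distance in this graph and set
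$$k(T,S)=\sup_{\beta\in T} i(\beta,S),\qquad K(S,T)=\max\{k(S,T),k(T,S)\}.$$

The main theorem of Fossas and Parlier [FP] says that $d(S,T)$ is finite exactly when $K=K(S,T)$ is. Their proof gives
$$d(S,T)\le K^2(2\cdot 3^K-1).$$
Parlier and Šarić [PS] later applied this criterion to quasisymmetric maps. Our first result removes half of the hypothesis and makes the bound linear.

**Theorem 1.1.** *There is an absolute constant $C$ such that any two triangulations of $\Sigma$ satisfy $d(S,T)\le C\,k(T,S)$. In particular, $S$ and $T$ lie in the same component of $\mathcal F(\Sigma)$ if and only if $k(T,S)<\infty$.*

The qualitative part is implicit in [PS]. It can also be deduced from [FP] and Lemma 3.2 below, but that route gives a doubly exponential bound.

Under the original hypothesis we determine the optimal constant.

**Theorem 1.2.** *If $K\ge2$ and $K(S,T)\le K$, then*
$$d(S,T)\le \frac K2+O\big(K^{49/50}\log^4K\big).$$

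All implied constants in this paper are absolute, and both theorems also hold for finite type surfaces. Twisting in an annulus gives a matching lower bound.

**Corollary 1.3.** *On every infinite type surface, the largest distance between triangulations with $K(S,T)\le K$ is $(\frac12+o(1))K$.*

The constant $\frac12$ fails under the one-sided hypothesis (Remark 5.1). We do not determine the true size of the error term in Theorem 1.2, which may be bounded.

For finite type surfaces, the number of single flips needed is at most the total intersection number $i(S,T)$ (see [DP2]). Bell [Be] and Lackenby and Yazdi [LY] obtain much smaller bounds when powers of Dehn twists are allowed as moves. These results do not apply here, as $i(S,T)$ is typically infinite, but we follow their principle that twisting is what makes flipping slow. We show that $o(K)$ flips suffice unless there is a lot of twisting about short curves. We then perform all of that twisting with about $K/2$ flips. Both parts use a variant of the combing of Mosher [Mo] and Hatcher [Ha].

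**Organization.** Section 2 introduces meshes, forests and twisting. Theorems 1.1 and 1.2 are proved in Sections 3 and 4. Section 5 contains the lower bounds.

## 2. Setup and preliminary results

Gluing ideal triangles with zero shear identifies $\Sigma$ with the quotient of $\mathbb H^2$ by a torsion-free subgroup of $\mathrm{PSL}_2(\mathbb Z)$. The lifts of $P$ are the points of $\mathbb Q\cup\{\infty\}$. We realize arcs as geodesics. Each arc crosses each triangulation finitely many times [FP, Proposition 2.3].

A *curve* is a simple closed geodesic. A curve crosses every triangulation at least twice, because a loop with a single crossing encircles a puncture.

We use three known results. The infinite versions of the last two follow from the finite ones by compactness.

* Any two triangulations of an $N$-gon are $O(\log N)$ flips apart ([BCGMW], see also [DP1, Theorem 2.1]). So if a multiarc cuts $\Sigma$ into polygons with at most $N$ sides, any two triangulations containing it are at distance $O(\log N)$.
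* The local lemma [EL]. Consider countably many events, each determined by finitely many members of a family of independent, finite-valued random variables. Suppose each event has probability at most $p$ and shares variables with at most $\Delta$ others. If $ep(\Delta+1)\le1$, some outcome avoids them all.
* Given disjoint sets of $25\Delta$ vertices in a graph of degree at most $\Delta$, one can pick a vertex from each set so that no two picked vertices are adjacent [Al].

**Definition 2.1.** A *mesh* $M$ is a graph embedded in $\Sigma\cup P$ whose vertices are the points of $P$ together with some *extra* vertices in $\Sigma$. Its faces must be open discs with finitely many sides, and it must meet each original triangle in finitely many segments. It is *triangular* if every face has at most three sides.

A *forest* $F$ in $M$ assigns an incident *parent edge* to each extra vertex, so that following parent edges always leads to $P$. Its *trees* are the components of $F\setminus P$, which we require to be finite. The *weight* of a tree is the sum of the degrees in $M$ of its vertices.

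Contracting any set of parent edges gives another mesh, and no face gains sides. If we contract all of them, then remove monogons and collapse bigons, we obtain a multiarc $M/F$. It cuts $\Sigma$ into polygons, and any bound on the number of sides of the faces of $M$ holds for these polygons. In particular, $M/F$ is a triangulation when $M$ is triangular.

Suppose two triangular meshes $M',M''$ have the same vertices and contain a common mesh, which contains $F$ and has faces with at most $N$ sides. The result on polygons gives
$$d(M'/F,M''/F)=O(\log N).\tag{1}$$

We now estimate the cost of changing the forest. The use of fans in the next proof comes from [DP1, Lemma 2.2].

**Lemma 2.2.** *Let $M$ be a triangular mesh whose extra vertices have degree at most $N$, where $N\geq2$. If all parent edges of the forests $F$ and $F'$ end in $P$, then $d(M/F,M/F')=O(\log N)$.*

*Proof.* Call an edge *inner* if both its ends are extra, and call a face *rooted* if it has a corner in $P$. Let $Q$ be the graph whose vertices are the faces, joined across inner edges. It has degree at most 3. We first partition $Q$ into subtrees of size $N^{O(1)}$, each containing a rooted face.

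For an unrooted face $f$, turn about one of its corners until a rooted face is reached. This gives a path $\pi_f$ in $Q$ with at most $N$ faces. For rooted $f$, put $\pi_f=\{f\}$. A face lies on at most $3N+1$ of these paths, so each path meets at most $4N^2$ others.

Put $L=100N^2$ and take a maximal family of disjoint connected sets of $L$ faces. By [Al], we can choose a face $f$ in each set so that the chosen paths $\pi_f$ are disjoint. The faces outside the family form components with fewer than $L$ faces. If such a component is a whole component of $Q$, it contains a rooted face, and we take a spanning tree of it. Otherwise we attach it to an adjacent member of the family.

This produces connected clusters of at most $4L^2$ faces, each meeting a chosen path. In each cluster, take a spanning forest whose roots are the faces lying on chosen paths. Together with the chosen paths, these give subtrees with at most $4NL^2$ faces, as required.

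Delete the inner edges dual to the edges of these subtrees. Triangulate each resulting face by a fan from a corner in $P$. Degrees of extra vertices at most double, and every face is now rooted. Each face therefore has at most one inner side, so we can flip all inner edges at once. Call the result $M'$. No edge of $F$ or $F'$ was touched, so by (1) both $d(M/F,M'/F)$ and $d(M/F',M'/F')$ are $O(\log N)$.

Since $M'$ has no inner edges, each of its faces has at most one extra corner. Its edges with both ends in $P$ thus cut $\Sigma$ into discs with at most $2N$ sides. The corresponding multiarc lies in both $M'/F$ and $M'/F'$, so these are also $O(\log N)$ apart. ∎

**Proposition 2.3.** *Let $F,F'$ be forests in a triangular mesh $M$. Call a vertex a switch if its parent edges in $F$ and $F'$ differ. Suppose the trees of $F$ have weight at most $N$, where $N\ge2$, and every $F'$-path to $P$ contains at most $R$ switches. Then $d(M/F,M/F')=O(R\log^2N)$.*

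*Proof.* Contract all $F'$-paths to $P$ that contain no switch. These are common to both forests. Call a switch *pending* if its $F'$-parent edge now ends in $P$. Changing the parent edges of $F$ at any set of pending switches gives a forest whose trees are pieces of the old trees, so the weight bound persists. Changing all of them lowers $R$ by one. It therefore suffices to do this with $O(\log^2N)$ flips.

Consider a set of pending switches, none of which is a descendant of another in the current forest. They can be changed together with $O(\log N)$ flips: contract all other parent edges and apply Lemma 2.2. Call such a set a *batch*.

Suppose every tree has at most $n$ pending switches. Call one *large* if its descendants, itself included, contain more than $n/2$ pending switches. The large switches of a tree lie on one path to $P$. In a first batch, change the non-large pending switches that have no non-large pending ancestor. In a second batch, change a median large switch of each tree. Now every tree has at most $n/2$ pending switches. Hence $O(\log N)$ batches suffice. ∎

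We also need relative twisting, a version of the annular projections of [MM, §2.4]. Given a curve $\gamma$, normalize its deck transformation to be $z\mapsto\lambda z$ with $\lambda>1$. A geodesic from $-u$ to $v$, where $u,v>0$, has *slope* $\log_\lambda(v/u)$. If two geodesics have slopes $s$ and $s'$, the number of translates of one that cross the other differs from $|s-s'|$ by at most 1.

In particular, the lifts of arcs of $S$ that cross the axis have slopes within 1 of each other. Let $s_\gamma(S)$ be the least of these slopes, and put
$$\operatorname{tw}_\gamma(S,T)=s_\gamma(T)-s_\gamma(S).$$
If a curve $\gamma'$ crosses $\gamma$, comparison with a lift of $\gamma'$ gives
$$|\operatorname{tw}_\gamma(S,T)|\le i(\gamma',S)+i(\gamma',T)+2.\tag{2}$$

Let $\varphi$ be a product of powers of Dehn twists about a locally finite family of disjoint curves, none crossing $\gamma$. Let $m$ be the exponent of $\gamma$, with $m=0$ if $\gamma$ is not in the family. With the appropriate sign convention,
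$$s_\gamma(\varphi T)=s_\gamma(T)+m+O(1).\tag{3}$$
Indeed, for each side of the axis, some lift of $\varphi$ commutes with $z\mapsto\lambda z$ and fixes boundary points on that side. These two lifts differ by $z\mapsto\lambda^mz$.

## 3. The proof of Theorem 1.1

We prove a statement for multiarcs, which is needed again in Section 4.

**Proposition 3.1.** *Let $\mu$ be a possibly infinite multiarc with $i(\beta,S)\le k$ for all $\beta\in\mu$. Then some triangulation containing $\mu$ is at distance $O(k)$ from $S$.*

We may assume $k\ge1$.

**Lemma 3.2.** *Every $\alpha\in S$ satisfies $i(\alpha,\mu)<2^{k+1}$.*

*Proof.* Fix a lift $\tilde\alpha$. A lift of an arc of $\mu$ that crosses it has at most $2^k-1$ possible endpoints on each side. These lifts are disjoint, so their endpoints vary monotonically as we move along $\tilde\alpha$. At least one endpoint changes at each step. ∎

Orient the arcs of $\mu$. A *crossing* is a transverse intersection point of $\mu$ and $S$. Its *position* $p(x)\in\{1,\dots,k\}$ is its rank along its arc of $\mu$. We will comb along all arcs of $\mu$ at once. The next lemma supplies the timetable, in the spirit of packet routing with bounded queues [LMR].

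**Lemma 3.3.** *There is a height function $h$ from the crossings to $\{0,\dots,H\}$, with $H=O(k)$, such that:*

1. *if $y$ is the successor of $x$ on an arc of $\mu$, then $1\le h(x)-h(y)\le30$;*
2. *on any subinterval of an arc of $S$, the maximum of $h$ is attained at most twice.*

*Proof.* Start with $h=0$ and run through a sequence in which every crossing occurs infinitely often. When $x$ occurs, raise $h(x)$ by one if any of the following holds.

* **(a)** $x$ has a successor $y$ with $h(y)\ge h(x)$.
* **(b)** $x$ has a predecessor $y$ with $h(y)\ge h(x)+31$.
* **(c)** There is a crossing $y$ on the same arc of $S$ with $h(y)\ge h(x)$, such that $x$ is the nearest crossing to $y$, on its side of $y$, with position less than $p(y)$.
* **(d)** $x$ is the middle of three crossings on an arc of $S$ that have equal positions and equal heights, and no crossing between the outer two is higher.

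Put
$$w_j=\sup_{\alpha\in S}\ \sum_{x\in\alpha,\ h(x)\ge j}48^{p(x)}.$$
We show by induction on the steps that $w_j\le(3/4)^jw_0$ for all $j$. Fix $\alpha$. We bound the contribution of its crossings that have been raised from $j$ to $j+1$, using the values of $w$ before the latest step.

The successors and predecessors of crossings on $\alpha$ lie on at most four arcs of $S$. So (a) contributes at most $\frac4{48}w_j$, and (b) at most $192\,w_{j+31}$. In (c), each $y$ accounts for at most two crossings $x$, which gives at most $\frac2{48}w_j$.

For (d), list in order the crossings on $\alpha$ that have a given position and height at least $j$. Two crossings raised from $j$ to $j+1$ by (d) are never consecutive in this list, because a witness for the later raise lies between them. Neither is first in the list. So (d) contributes at most $\frac12w_j$.

The total is at most $\frac58w_j+192\,w_{j+31}$. Since $192(3/4)^{31}<\frac18$, the induction goes through.

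By Lemma 3.2, $w_0\le2^{k+1}48^k$. Each $w_j$ is zero or at least 1, so all heights stay $O(k)$ and each one eventually stabilizes. Every rule involves finitely many crossings, so no rule applies to the limit function.

Rules (a) and (b) then give property 1. By (c), a highest crossing in an interval has the least position in that interval. By (d), there are at most two such highest crossings. ∎

*Proof of Proposition 3.1.* For $0\le t\le H+1$, let $Z_t$ be the set of crossings of height at least $t$. On each arc of $\mu$, these form an initial run of crossings.

Let $M_t$ be the mesh consisting of $S$ and the initial segment of each $\beta\in\mu$ up to its last point in $Z_t$. If all crossings of $\beta$ are in $Z_t$, include the whole of $\beta$. The extra vertices are the points of $Z_t$. Let $F_t$ be the forest pointing backwards along $\mu$. Then $M_{H+1}=S$ and $M_0/F_0\supset\mu$.

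We claim that the faces of $M_t$ have boundedly many sides. A face is a piece of a triangle of $S$ cut along disjoint chords, so it is bounded by at most three chords and three intervals of $S$. A vertex in the interior of one of these intervals has a successor outside $Z_t$. By property 1, its height is in $[t,t+29]$. Applying property 2 thirty times shows that the interval contains fewer than $3^{30}$ such vertices. This proves the claim.

Add diagonals to obtain a triangular mesh $M_t^+$, and put $U_t=M_t^+/F_t$. Orient the arcs of $S$. Let $F_t'$ agree with $F_t$ on $Z_{t+1}$, and point backwards along $S$ at the crossings of height $t$. Then $M_t^+/F_t'$ contains $M_{t+1}/F_{t+1}$. By the claim, it is at distance $O(1)$ from $U_{t+1}$.

Now contract the parent edges of $Z_{t+1}$. The trees of $F_t$ become single vertices of bounded degree. By property 2, each $F_t'$-path contains at most two switches. Proposition 2.3 gives $d(U_t,M_t^+/F_t')=O(1)$. Summing over $t$ gives $d(S,U_0)=O(k)$. ∎

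Taking $\mu=T$ proves the bound in Theorem 1.1. The converse, that finite distance implies $k(T,S)<\infty$, is [FP, Proposition 2.5].

## 4. The proof of Theorem 1.2

By Theorem 1.1, we may assume that $K$ is large. Set
$$q=\lceil K^{1/50}\rceil,\qquad W=q^4,\qquad D=q^2\log^2K.$$
A curve is *short* for a pair of triangulations if it crosses each of them at most $W$ times.

### Pairs with little twisting

**Proposition 4.1.** *Suppose that $K(S,T)\le2K$ and that $|\operatorname{tw}_\gamma(S,T)|\le2K/W^2$ for every short curve $\gamma$. Then $d(S,T)=O(q^{-1}K\log^4K)$.*

We keep these hypotheses in the next two lemmas. Regard $S\cup T$ as a graph with edges of length one, whose vertices are the crossings and the points of $P$. A *stretch* is a sequence of consecutive crossings on one arc. It is *diverse* if it meets more than $D$ distinct arcs of the other triangulation.

**Lemma 4.2.** *The ends of a stretch that is not diverse are at distance $O(DK/W)$ in $S\cup T$.*

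*Proof.* By symmetry, suppose the stretch $J$ lies on $\beta\in T$. Let $Y$ be the set of all crossings on the arcs of $S$ that $J$ meets, so $|Y|\le2DK$.

On either side of such an arc, the segments of $T$ leaving it fall into at most three consecutive blocks. They head for the left side, the opposite vertex, or the right side of the adjacent triangle. Call the first and last crossings of each block *special*. There are at most $12D$ special points.

Let $f$ be the distance from the first point of $J$, let $\rho$ be its value at the last point, and put $H=K/W$. Exclude an integer $t\in[0,\rho]$ if either of the following holds:

* $t$ is within $H$ of $0$, of $\rho$, or of the value of $f$ at a special point;
* more than $W^2/100$ points $y\in Y$ satisfy $|f(y)-t|\le W$.

Each condition excludes $O(DK/W)$ integers. So it suffices to show that every $t$ is excluded.

Suppose some $t$ is not. Index the points of $J$ consecutively as $x_i$, with $f(x_0)=t$. Then $x_i$ is defined for $|i|\le H$, and no special point is within distance $H$ of $x_0$.

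For $0\le i\le W/4$, consider the crossings within $W/4$ steps of $x_i$ along its arc of $S$. The extreme crossings of that arc are special, so there are at least $W/4$ of them. They all lie in $Y$ and within distance $W$ of $x_0$. Since $W^2/16>W^2/100$, two of these sets overlap.

Hence there are $0\le i<j\le W/4$ such that $x_i$ and $x_j$ bound a segment $I$ of an arc of $S$, of length at most $W/2$. Choose them with $a=j-i$ minimal. Then $I$ and the part of $\beta$ between $x_i$ and $x_j$ form a simple loop $\gamma_0$. After a small perturbation, it crosses each of $S$ and $T$ at most $W$ times.

Push $I$ along $T$, one triangle of $S$ at a time, in the direction taking $x_i$ to $x_{i+1}$. For $H-W$ steps the segment contains no special point, so it stays within one block and keeps its length. After $s$ steps its ends are $x_{i+s}$ and $x_{j\pm s}$, with a fixed sign. The minus sign is impossible: halfway through, either the ends would coincide or a segment of $\beta$ would join a side of a triangle to itself.

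Lift $\beta$ to $\tilde\beta$, with crossings $\tilde x_l$. The lift of $I$ starting at $\tilde x_i$ ends at $g\tilde x_j$, where the deck transformation $g$ represents $\gamma_0$. We have $g\ne1$, as two geodesics cross at most once. By the previous paragraph, $\tilde x_l$ and $g\tilde x_{l+a}$ lie on a common lift of an arc of $S$ for $i\le l\le i+H-W$. So the lift $\tilde\alpha$ through $\tilde x_i$ crosses
$$\tilde\beta,\ g\tilde\beta,\ \dots,\ g^n\tilde\beta,\qquad n=\lfloor(H-W)/a\rfloor\ge3K/W^2.$$

If $\tilde\beta$ neither crossed an axis of $g$ nor ended at a fixed point of $g$, its translates would bound disjoint half-planes. No geodesic could then cross three of them. The same applies to $\tilde\alpha$, since $\tilde\beta$ crosses $n+1$ of its translates.

Two crossing geodesics cannot both end at the fixed point of a parabolic element, and hyperbolic elements of $\mathrm{PSL}_2(\mathbb Z)$ have irrational fixed points. So $g$ is hyperbolic, and both geodesics cross its axis. The geodesic representative of $\gamma_0$ is therefore a short curve with $|\operatorname{tw}|\ge n-2>2K/W^2$. This contradicts the hypothesis. ∎

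**Lemma 4.3.** *There are $S'\subset S$ and $T'\subset T$ such that:*

1. *every diverse stretch on an arc of $T$ meets $S'$;*
2. *every diverse stretch on an arc of $S$ meets $T'$;*
3. *every $\beta\in T'$ satisfies $i(\beta,S')\le q^{-1}K\log^2K$.*

*Proof.* Put each arc of $S$ in $S'$ independently with probability $1/q$. Let $T'$ consist of all arcs satisfying the inequality in 3. Call $\alpha\in S$ and $\beta\in T$ *partners* if $i(\alpha,\beta)>K/q$. Each arc has at most $2q$ partners. We avoid three kinds of events.

The first is that a given diverse stretch on an arc of $T$ misses $S'$. This has probability at most $e^{-D/q}$.

The second is that the non-partners in $S'$ of a given $\beta$ cross it more than $q^{-1}K\log^2K$ times. Divided by $K/q$, this count is a sum of independent variables in $[0,1]$, with total mean at most 2. By the exponential Markov inequality, the probability is at most $e^{4-\log^2K}$.

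The third is that every arc of $T$ meeting a given diverse stretch on an arc of $S$ has a partner in $S'$. Among these arcs we can greedily choose at least $D/(4q^2)$, no two with a common partner. Independently, each has no partner in $S'$ with probability at least $(1-1/q)^{2q}\ge1/16$. So the event has probability at most $e^{-(\log^2K)/64}$.

Each event involves $K^{O(1)}$ arcs, and each arc is involved in $K^{O(1)}$ events. For large $K$, the local lemma gives an outcome avoiding them all. In that outcome, every arc of $T$ without a partner in $S'$ belongs to $T'$. The three properties follow. ∎

*Proof of Proposition 4.1.* Follow $T$ from any crossing to the end of its arc, dividing the route into $O(q)$ stretches of length at most $K/q$. By Lemma 4.2, each stretch before the first diverse one can be bypassed in $O(DK/W)$ steps. A diverse stretch meets $S'$. So every crossing is within distance
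$$R=O(qDK/W+K/q)=O(q^{-1}K\log^2K)$$
of $S'\cup P$. In the same way, it is within distance $R$ of $T'\cup P$.

The faces of $S\cup T$ have at most six sides. Add diagonals to get a triangular mesh $M$ whose extra vertices have bounded degree. Orient all arcs. We define four forests, in which a crossing points backwards along $T$ in the case listed and backwards along $S$ otherwise:

* $F_0$: never;
* $F_1$: if it lies on $T'$ but not on $S'$;
* $F_2$: if it lies on $T'$;
* $F_3$: always.

In each of them, a path reaches $P$ after following at most three arcs. So these are forests, and their trees have weight $K^{O(1)}$. Moreover, $M/F_0=S$ and $M/F_3=T$.

The forests $F_0$ and $F_1$ agree on $S'$. Let $B$ agree with them there, and point along shortest paths to $S'\cup P$ elsewhere. Proposition 2.3, applied to $(F_0,B)$ and $(F_1,B)$, gives $d(M/F_0,M/F_1)=O(R\log^2K)$. The same argument with $T'$ bounds $d(M/F_2,M/F_3)$.

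Finally, the switches between $F_1$ and $F_2$ on an $F_2$-path are crossings of $S'$ with a single arc of $T'$. By Lemma 4.3 and Proposition 2.3, $d(M/F_1,M/F_2)$ satisfies the same bound. ∎

### Performing the twists

Write $\tau_\gamma$ for the Dehn twist about $\gamma$.

**Proposition 4.4.** *Let $\Gamma$ be a family of disjoint curves that are short for $(S,T)$. Let $m_\gamma\ge K/(2W^2)$ be integers such that*
$$\sum_{\gamma\in\Gamma}i(\alpha,\gamma)\,i(\gamma,T)\,m_\gamma\le K\qquad\text{for all }\alpha\in S.\tag{4}$$
*Then, for any choice of signs, $\varphi=\prod_\gamma\tau_\gamma^{\pm m_\gamma}$ satisfies $d(S,\varphi S)\le K/2+O(K^{49/50})$.*

By (4), each arc of $S$ crosses $\Gamma$ at most $W^2$ times. In particular, $\varphi$ is well defined.

Call a curve *bounding* if it is the whole boundary of a compact subsurface of $\Sigma$. We say that it *encloses* whatever lies in that subsurface. A bounding curve crosses every arc an even number of times. Conversely, suppose $\gamma$ crosses every arc of $S$ an even number of times. The points separated from the corners of their triangle by an odd number of strands of $\gamma$ then form a compact subsurface bounded by $\gamma$. So every non-bounding $\gamma$ crosses some $\alpha_\gamma\in S$ an odd number of times.

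Put $t_\gamma=m_\gamma$ if $\gamma$ is non-bounding, and $t_\gamma=m_\gamma\, i(\gamma,T)$ if it is bounding. We always have $i(\gamma,T)\ge2$, and a bounding curve that crosses $\alpha$ does so at least twice. Hence (4) gives
$$\sum_{\gamma\text{ crossing }\alpha}t_\gamma\le K/2.$$

Let $u=\lceil K^{41/50}\rceil$ and divide time into $\Theta=\lfloor K/(2u)\rfloor+W^2$ *slots*. Each $\gamma$ will be *active* in $\lceil t_\gamma/u\rceil$ slots. The curves crossing any one arc of $S$ need at most $\Theta$ slots in total.

**Lemma 4.5.** *Slots can be assigned so that the following holds in each slot. Both sides of each active non-bounding curve, and the outer side of each active bounding curve, are joined to $P$ by paths that cross no active curve and cross $S$ at most $O(W^{10})$ times.*

*Proof.* The construction is an ear decomposition. Form a graph with one node $o$ representing $P$ and one node for each side of each curve of $\Gamma$. Each curve is an edge joining its two sides. Each segment into which $\Gamma$ cuts an arc of $S$ is a *free* edge joining the nodes at its ends.

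An arc of $S$ gives a closed walk through $o$ of length at most $2W^2+1$. For non-bounding $\gamma$, the edges used an odd number of times by the walk of $\alpha_\gamma$ contain a cycle $C_\gamma$ through $\gamma$. Bounding curves are bridges. So all nodes of $C_\gamma$ are enclosed by the same curves, and these curves cross $\alpha_\gamma$. For bounding $\gamma$, put $C_\gamma=\{\gamma\}$.

We assign slots in steps, maintaining a number $\ell$ and a set of *safe* nodes with these properties:

* The node $o$ and both sides of every scheduled curve are safe.
* All curves enclosing a safe node are scheduled.
* In any slot where none of those curves is active, the node is joined to $o$ by a path of at most $\ell$ edges, each either free, or scheduled and inactive.

Initially only $o$ is safe. A node joined to a safe node by a free edge can be declared safe at the cost of adding one to $\ell$. An unscheduled curve $\gamma$ with a safe side is treated as follows.

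Suppose $\gamma$ is bounding. Its safe side is the outer one. Give $\gamma$ slots not used by the curves enclosing it. There is room, since any arc crossing $\gamma$ crosses all of them. The inner side becomes safe.

Suppose $\gamma$ is non-bounding. Give the unscheduled curves of $C_\gamma$ pairwise disjoint sets of slots, avoiding those of the enclosing curves. There is room, since all these curves cross $\alpha_\gamma$. From a node of $C_\gamma$ that was not yet safe, go round the cycle in both directions as far as the first safe node. The two routes share no edge and use only free or newly scheduled edges. In any slot, at most one of them is blocked. So all nodes of $C_\gamma$ become safe, with $\ell$ increased by $O(W^2)$.

Curves whose sets $C_\gamma$ have no curve in common can be treated in the same step. Each $C_\gamma$ contains at most $W^2$ curves. Each of these crosses at most $W$ arcs of $S$, and each arc crosses at most $W^2$ curves. So $\Gamma$ splits into at most $W^5+1$ classes, within which the sets $C_\gamma$ share no curve.

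For $r=1,\dots,W^2$ in turn, treat the unscheduled curves that occur as the $r$-th crossing of some arc of $S$, one class at a time. Each has a side joined by a free edge to a safe node. This schedules all of $\Gamma$ in $O(W^7)$ steps, so $\ell=O(W^9)$.

No active curve is enclosed by another active curve, so the required paths exist in the graph. In $\Sigma$, they run beside segments of $S$ and beside short curves. They therefore cross $S$ at most $O(W\ell)=O(W^{10})$ times. ∎

*Proof of Proposition 4.4.* Fix a slot. We may take the paths of Lemma 4.5 to be simple and disjoint. To see this, cut $\Sigma$ along $S$ and the active curves, and call two regions adjacent if they meet along $S$. Choose a breadth-first forest rooted at the regions with a corner in $P$, and draw the paths side by side along it.

Each path gives a loop that follows it from $P$, runs once beside its curve, and returns. These loops form a multiarc whose arcs each cross $S$ at most $O(W^{10})$ times. By Proposition 3.1, they lie in a triangulation $U$ with $d(S,U)=O(W^{10})$. They cut out one subsurface for each active curve, and these subsurfaces have disjoint interiors.

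For non-bounding $\gamma$, the subsurface is an annulus with one marked point on each boundary component. It consists of two triangles, and a single flip performs $\tau_\gamma$ or $\tau_\gamma^{-1}$, as we choose.

For bounding $\gamma$, the subsurface has genus $g\geq1$ and one boundary arc. The dual of its triangulation is a trivalent ribbon graph with $6g-3$ edges and one face, with an added leg dual to the boundary arc. One flip slides the foot of the leg past a corner of the face. Sliding it all the way round, in either direction, performs $\tau_\gamma^{\pm1}$ in $12g-6$ flips.

On the other hand, $T$ cuts the compact subsurface bounded by $\gamma$ into rectangles and hexagons. Its Euler characteristic is $1-2g$, so there are $4g-2$ hexagons, each with three sides on $\gamma$. Thus $12g-6\le i(\gamma,T)\le W$.

Starting from $U$, we can therefore use at most $u+W$ flips to twist each active non-bounding curve up to $u$ times, and each active bounding curve up to $\lceil u/i(\gamma,T)\rceil$ times. The resulting mapping class $\psi$ acts isometrically on $\mathcal F(\Sigma)$, so
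$$d(S,\psi S)\le d(U,\psi U)+2d(S,U)\le u+O(W^{10}).$$
Each curve has enough slots for $\varphi$ to be a product of $\Theta$ such classes. Hence
$$d(S,\varphi S)\le \frac K2+O\big(W^2u+KW^{10}/u+W^{12}\big)=\frac K2+O(K^{49/50}).\qquad∎$$

### Putting the two parts together

*Proof of Theorem 1.2.* Let $\Gamma$ be the set of short curves with $|\operatorname{tw}_\gamma(S,T)|\ge K/W^2$. Since $K/W^2>2W+2$, these curves are disjoint by (2). The family is locally finite, as only finitely many short curves cross a given arc of $S$. Put $m_\gamma=\lfloor|\operatorname{tw}_\gamma(S,T)|\rfloor-3$.

We check (4). Let $\tilde\gamma_1,\dots,\tilde\gamma_r$ be the lifts of curves of $\Gamma$ crossed, in order, by a lift $\tilde\alpha$ of $\alpha\in S$. Suppose $\tilde\gamma_j$ covers $\gamma$. The lifts of arcs of $T$ that cross $\tilde\gamma_j$ form $i(\gamma,T)$ orbits under its stabilizer. Comparing slopes, each orbit has at least $m_\gamma+1$ members crossing $\tilde\alpha$.

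At most one member of an orbit crosses $\tilde\gamma_{j+1}$. Otherwise some geodesic would cross $\tilde\gamma_j$ and two translates of $\tilde\gamma_{j+1}$ under that stabilizer, although none of these three disjoint geodesics separates the other two. So at least $m_\gamma\, i(\gamma,T)$ lifts of arcs of $T$ cross $\tilde\alpha$ and $\tilde\gamma_j$, but no later $\tilde\gamma_l$. These sets of lifts are disjoint for different $j$. As $i(\alpha,T)\le K$, this proves (4). The same inequality holds with $S$ and $T$ exchanged.

Let $\varphi=\prod_\gamma\tau_\gamma^{\pm m_\gamma}$, where each sign is that of $\operatorname{tw}_\gamma(S,T)$, and put $T^*=\varphi^{-1}T$. Counting the crossings created by the twists gives
$$i(\alpha,\varphi^{-1}\beta)\le i(\alpha,\beta)+\sum_\gamma m_\gamma\, i(\alpha,\gamma)\,i(\gamma,\beta).$$
The two versions of (4) therefore give $K(S,T^*)\le2K$.

Let $\delta$ be a short curve for $(S,T^*)$. There are three cases.

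* If $\delta$ crosses some $\gamma\in\Gamma$, then $|\operatorname{tw}_\delta(S,T^*)|\le2W+2$ by (2), since $\gamma$ is also short for $(S,T^*)$.
* If $\delta\in\Gamma$, then $\operatorname{tw}_\delta(S,T^*)=O(1)$ by (3).
* Otherwise $\varphi$ fixes $\delta$, so $\delta$ is short for $(S,T)$. As $\delta\notin\Gamma$, (3) gives $|\operatorname{tw}_\delta(S,T^*)|\le K/W^2+O(1)$.

So Proposition 4.1 applies to $(S,T^*)$. Together with Proposition 4.4, it gives
$$d(S,T)\le d(S,\varphi S)+d(S,T^*)\le\frac K2+O\big(K^{49/50}\log^4K\big).\qquad∎$$

## 5. The sharpness of the bounds

*Proof of Corollary 1.3.* The upper bound is Theorem 1.2.

For the lower bound, note that an infinite type surface contains a non-bounding curve. Take a non-separating curve if there is genus, and otherwise a curve with at least two ends on each side. Joining both of its sides to $P$ gives an annulus with one marked point on each boundary component.

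The arcs across this annulus are $a_j$ for $j\in\mathbb Z$, with $i(a_j,a_l)=|j-l|-1$ for $j\ne l$. Fix a triangulation outside the annulus, and let $T_j$ be its completion by $a_j$ and $a_{j+1}$. Then $K(T_0,T_n)=2n-1$ for $n\ge1$.

By [FP, Proposition 2.7], two triangulations in the same component that share a multiarc are joined by a shortest path keeping that multiarc. The $T_j$ span a line, so $d(T_0,T_n)=n$. Taking $n=\lceil K/2\rceil$ gives a pair with $K(T_0,T_n)\le K$ at distance $\lceil K/2\rceil$. ∎

**Remark 5.1.** The constant in Theorem 1.1 is at least 1, even asymptotically. Let $S$ be the Farey triangulation, let $\Delta$ be one of its triangles, and let $\alpha$ be a side of $\Delta$. Consider the polygon formed by $\Delta$ and the first $k$ generations of triangles beyond $\alpha$. Obtain $T$ by retriangulating this polygon as a fan from the vertex of $\Delta$ opposite $\alpha$.

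Then $k(T,S)=k$ and $i(\alpha,T)=2^k-1$. A flip of a triangulation $U$ adds at most one crossing to each of the $i(\alpha,U)+1$ segments of $\alpha$, so it at most doubles $i(\alpha,U)+1$. Hence $d(S,T)\ge k$.
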